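\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Mainc}[Main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Prob}{\mathbb P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}

\title{Brownian or erratic: a dichotomy for recurrent 1-dimensional random walks in stationary and quasi-periodic environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a recurrent nearest neighbor random walk in a stationary ergodic environment on $\Z$ either satisfies the quenched invariance principle or satisfies no quenched limit theorem at all, whatever the centering, the scaling and the limit law. An explicit condition on the potential decides between the two cases. The same condition is necessary and sufficient for the Central Limit Theorem in an arbitrary fixed recurrent environment. For walks driven by an irrational rotation of the circle the dichotomy holds at every phase, and for analytic data we locate the sharp arithmetic transition between Sinai's Gaussian behavior and the erratic behavior found by Dolgopyat, Fayad and Saprykina.
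\end{abstract}

\section{Introduction}

\subsection{Random walks in a one-dimensional environment.}
An \emph{environment} is a sequence $(p_j)_{j\in\Z}$ of numbers in $(0,1)$. Put $q_j=1-p_j$. The walk $(Z_t)_{t\ge0}$ starts at $0$, and jumps from $j$ to $j+1$ with probability $p_j$ and to $j-1$ with probability $q_j$. Its \emph{potential} is defined by
\[
\Sigma(0)=0,\qquad \Sigma(j)-\Sigma(j-1)=\ln (q_j/p_j).
\]
The \emph{scale measure} and the \emph{speed measure} of an interval $K\subset\R$ are
\[
S(K)=\sum_{j\in K\cap\Z}e^{\Sigma(j)},\qquad
M(K)=\sum_{j\in K\cap\Z}\big(e^{-\Sigma(j-1)}+e^{-\Sigma(j)}\big).
\]
The walk is recurrent if and only if $S$ gives infinite mass to both half-lines.

\begin{definition}[Limit theorems]
The walk satisfies a \emph{(quenched) limit theorem} if, for some $b_t\in\R$ and $\sigma_t>0$, the variables $(Z_t-b_t)/\sigma_t$ converge in law to a distribution that is not a point mass. If this distribution is Gaussian, it satisfies the \emph{Central Limit Theorem} (CLT). It satisfies the \emph{invariance principle} if, for some $\sigma_t>0$, the processes $(Z_{\lfloor st\rfloor}/\sigma_t)_{s\ge0}$ converge in law to standard Brownian motion. For a random environment, an \emph{annealed} limit theorem is one for the averaged law of $Z_t$, with non-random $b_t,\sigma_t$.
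\end{definition}

\begin{definition}[Flat environments]
An environment is \emph{flat} if for all real $a<a'$
\[
\lim_{N\to\infty}\frac{S[aN,a'N)}{S[0,N)}=\lim_{N\to\infty}\frac{M[aN,a'N)}{M[0,N)}=a'-a .
\]
\end{definition}

The environment is \emph{quasi-periodic} if $p_j=\fp(x+j\alpha)$, where $\alpha$ is irrational, $x\in\T=\R/\Z$ and $\fp:\T\to(0,1)$. It is \emph{symmetric} if $\varphi=\ln\frac{1-\fp}{\fp}$ has mean zero. For smooth symmetric $\fp$ and Diophantine $\alpha$, Sinai \cite{S2} proved the CLT. Dolgopyat, Fayad and Saprykina \cite{DFS} proved that for Liouville $\alpha$ and generic smooth symmetric $\fp$ there is no limit theorem, quenched or annealed.

These results do not say what happens for a given Liouville pair $(\fp,\alpha)$. Nor do they say whether anything lies between the two behaviors, such as a limit theorem with a non-Gaussian law or with an unusual scaling exponent. We answer both questions for the quenched law, and the answer does not require quasi-periodicity.

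\smallskip
$\bullet$ In every stationary ergodic recurrent environment, the only possible quenched limit law is Gaussian.

$\bullet$ In every fixed recurrent environment, the CLT, the invariance principle and flatness are equivalent.

$\bullet$ For rotations of the circle, the resulting dichotomy holds at every phase. For analytic $\fp$ it is decided by the Fourier coefficients of $\varphi$ and the small divisors of $\alpha$.

\medskip
\noindent{\sc Plan of the paper and outline of the proofs.}
The statements and the earlier work are in Section \ref{s:res}. Section \ref{s:prel} collects the tools. The main one is the identity \eqref{flux}, which relates the change in the law of $Z_t$ over a time interval to the gradient of the occupation density. Thus, when the laws at all large times are approximately known, one can solve for the environment.

In Section \ref{s:fixed} we do this for Gaussian laws. Comparing two time intervals shows that on the scale of the walk the potential is either quadratic or infinitely steep. A non-constant quadratic potential is unstable under a change of scale, and a potential that is steep at all large times makes the walk transient. Only flatness remains.

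In Section \ref{s:stat} the limit law is arbitrary. Stationarity supplies the same kind of limit theorem from a dense set of starting points. If the speed measure is non-degenerate at some large scale, two successive magnifications lead to a flat piece of the environment, so the law is Gaussian. Otherwise the speed measure grows faster than any power of the distance, which we show is impossible for a potential of mean zero.

Section \ref{s:qp} contains the estimates of ergodic sums over rotations, and Section \ref{s:main} completes the proofs.

\section{Results}\label{s:res}

\subsection{Stationary environments.}

\begin{Main}\label{A}
Let $(p_j)$ be stationary and ergodic, with $\ln(q_0/p_0)$ integrable and of mean zero. Then exactly one of the following holds.

(a) {\bf (Brownian case)} Almost every environment is flat, and the walk satisfies the invariance principle.

(b) {\bf (Erratic case)} For almost every environment the walk satisfies no limit theorem.
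\end{Main}

No ellipticity, mixing or regularity is assumed. In particular the theorem applies to ergodic translations of tori of any dimension, with measurable $\fp$. Stationarity cannot be dropped: fixed recurrent environments may lead to skew Brownian motion \cite{DG} or to Bessel processes.

\subsection{Walks in a fixed environment.}

\begin{Main}\label{B}
For any environment in which the walk is recurrent, the following are equivalent:

(i) the CLT holds, with some centering and scaling;

(ii) the invariance principle holds;

(iii) the environment is flat.

\noindent In this case one can take $b_t=0$ and $\sigma_t=\min\{N:T(N)\ge t\}$, where $T(N)=\frac12S[0,N)M[0,N)$. In particular $\sigma_t/\sqrt t$ is slowly varying.
\end{Main}

The new implication is (i)$\Rightarrow$(iii). It uses only the one-time laws of a single walk, with no information on $b_t$ or $\sigma_t$.

\subsection{Quasi-periodic walks.}
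Annealed statements refer to Lebesgue measure on $\T$.

\begin{Main}\label{C}
Let $\alpha$ be irrational, and let $\fp$ be symmetric and absolutely continuous.

(a) For \emph{every} $x\in\T$, either the environment is flat and the invariance principle holds, or there is no limit theorem.

(b) An annealed limit law can only be Gaussian.
\end{Main}

Let $Q_n$ be the denominators of the convergents of $\alpha$, and let $\|\cdot\|$ be the distance to $\Z$. Put
\[
\beta(\alpha)=\limsup_{n\to\infty}\frac{\ln Q_{n+1}}{Q_n},\qquad a_k=\frac{|\hat\varphi(k)|}{\|k\alpha\|}.
\]

\begin{Main}\label{D}
Let $\fp$ be symmetric and real-analytic, and let $\beta(\alpha)<\infty$.

(a) If $a_k\to0$, the invariance principle holds for every $x$, with $\sigma_t$ independent of $x$. If in addition $\sum a_k^2=\infty$, then $\sigma_t=o(\sqrt t)$.

(b) If $a_k\not\to0$, there is no quenched limit theorem for any $x$, and no annealed limit theorem.
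\end{Main}

\begin{Mainc}\label{E}
For $\fp(x)=\frac12+\lambda\cos2\pi x$ with $0<\lambda<\frac12$, Theorem \ref{D} holds for every irrational $\alpha$. Put
\[
\lambda_c=\frac1{2\cosh\beta_{\rm odd}},\qquad
\beta_{\rm odd}=\limsup_{k\to\infty,\ k\ {\rm odd}}\frac{-\ln\|k\alpha\|}{k}.
\]
Then case (a) occurs for $\lambda<\lambda_c$, and case (b) occurs for $\lambda>\lambda_c$.
\end{Mainc}

So the boundary of the Gaussian regime lies inside the Liouville numbers. On the boundary the walk can be Brownian and yet subdiffusive: in Corollary \ref{E}, choose the partial quotients so that all $Q_n$ are odd and $a_{Q_n}\asymp n^{-1/2}$.

\subsection{Open questions.}
Outside the setting of Theorem \ref{D} we determine the only possible annealed law, but not when it occurs.

\begin{question}
For smooth symmetric $\fp$ on the circle, does an annealed limit theorem imply an annealed invariance principle?
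\end{question}

\begin{question}
Do Theorems \ref{A} and \ref{B} extend to walks with bounded jumps? Our proofs use reversibility.
\end{question}

\subsection{Earlier work.}
That flatness implies the invariance principle is a case of Stone's theorem \cite{St}. Converse results are classical for other quantities; for instance, Kasahara \cite{K} characterized regular variation of the return density. Dolgopyat and Goldsheid \cite{DG} gave quantitative sufficient conditions for the CLT in a fixed recurrent environment with bounded potential.

Dichotomies were known within special classes. For independent recurrent environments, on the line or on a strip, either the potential is bounded or the walk is localized in the sense of Sinai \cite{S1,BG}. The absence of quenched limit theorems was derived from specific traps: from localization for Sinai's walk \cite{G}, and from a Baire category construction for Liouville walks \cite{DFS}. For transient independent environments see \cite{PZ}. Theorem \ref{A} shows that in the recurrent case any failure of flatness is enough. It has no annealed analogue, since Sinai's walk has a non-Gaussian annealed limit \cite{S1}.

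The questions raised in \cite{DFS} about stationary measures and mixing of the associated chain on the torus are treated in \cite{CD,Cz}. We do not use that chain.

\section{Preliminaries}\label{s:prel}

Put $r_j=e^{\Sigma(j)}$, $c_j=1/r_j$ and $m_j=c_{j-1}+c_j$, so that $p_j=c_j/m_j$. Let $\Prob_z$ be the law of the walk started at $z$. The kernel $u_t(z,x)=\Prob_z(Z_t=x)/m_x$ is symmetric, and
\begin{equation}\label{heat}
u_{t+1}(z,x)=p_xu_t(z,x+1)+q_xu_t(z,x-1).
\end{equation}
Below, $c$ and $C$ without indices denote positive constants.

\subsection{The flux identity.}
Fix the starting point $z$. For a time interval $I=[t,t')$ put
\[
U_I(x)=\sum_{s\in I}u_s(z,x),\qquad \Delta_I(x)=\Prob_z(Z_t\le x)-\Prob_z(Z_{t'}\le x).
\]
The expected net number of crossings of the edge $(x,x+1)$ at step $s$ is $c_x(u_s(z,x)-u_s(z,x+1))$. Summing over $s\in I$ gives
\begin{equation}\label{flux}
U_I(x)-U_I(x+1)=r_x\Delta_I(x).
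\end{equation}

\begin{lemma}\label{green}
Let the walk start at $0$, and let $J\subset[0,x]$ be a non-empty interval of sites. Then $U_I(x)\le S(J)+|I|/M(J)$.
\end{lemma}

\begin{proof}
Fix $z\in J$ and put $G(j)=\sum_{s<|I|}u_s(z,j)$. By symmetry $U_I(x)=\sum_{s\in I}u_s(x,0)$, and a path from $x$ to $0$ passes through $z$. Hence $U_I(x)$ is at most an average of sums of $u_s(z,0)=u_s(0,z)$ over time intervals of length at most $|I|$. By the strong Markov property at the first visit to $z$, each such sum is at most $G(z)$.

Since $\sum_j m_jG(j)=|I|$, some $j\in J$ has $G(j)\le|I|/M(J)$. By \eqref{flux}, $G(z)\le G(j)+S(J)$.
\end{proof}

\subsection{The shape of the transition kernel.}
Parts (a) and (b) below are instances of the variation diminishing property of birth and death chains, which goes back to Karlin and McGregor \cite{KM}.

\begin{lemma}\label{shape}
Let $t<t'$ be even.

(a) The function $u_t(z,\cdot)$ is unimodal on $z+2\Z$.

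(b) For each $\kappa>0$, the set $\{u_{t'}(z,\cdot)<\kappa u_t(z,\cdot)\}$ is an interval of $z+2\Z$.

(c) $\Prob_z(Z_t=x)\le 2m_x/M[z,x]$ for $x\ge z$, and symmetrically for $x\le z$.
\end{lemma}

\begin{proof}
Let $v$ be a function on one parity class. One step of \eqref{heat} evaluates the piecewise linear interpolation of $v$ at an increasing sequence of points. So it preserves the property that $\{v<0\}$ is an interval. Starting from $v=\kappa-u_0$ gives (a), and starting from $v=u_{t'-t}-\kappa u_0$ gives (b).

For (c), the Cauchy--Schwarz inequality gives $u_t(z,x)\le\max(u_t(z,z),u_t(x,x))$. By symmetry, suppose that the maximum is $u_t(z,z)$. By (a), $u_t(z,j)\ge u_t(z,x)$ for all $j\in z+2\Z$ between $z$ and $x$. The $M$-mass of these sites is at least $M[z,x]/2$, so $u_t(z,x)\le2/M[z,x]$.
\end{proof}

\subsection{Stone's theorem.}
We use the following case of \cite{St}.

\begin{theorem}\label{stone}
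Consider a sequence of environments and lengths $L_n\to\infty$. Let $W$ be smooth with $W'$ and $W''$ bounded. Suppose that for some constants $\mathsf s_n,\mathsf m_n$ and every bounded interval $K$,
\[
S(L_nK)/\mathsf s_n\to\int_Ke^{W},\qquad M(L_nK)/\mathsf m_n\to2\int_Ke^{-W}.
\]
Then $(Z_{\lfloor s\,\mathsf s_n\mathsf m_n\rfloor}/L_n)_{s\ge0}$ converges in law to the solution of $dX=dB-\frac12W'(X)\,ds$, $X_0=0$, where $B$ is standard Brownian motion.
\end{theorem}

For the walk with exponential holding times this is the continuity of a process on the line in its scale function and speed measure. The discrete time statement follows from the law of large numbers for the holding times, since $\mathsf s_n\mathsf m_n\ge cL_n^2\to\infty$.

\section{Gaussian limits in a fixed environment}\label{s:fixed}

\begin{theorem}\label{fixed}
If a recurrent walk satisfies the CLT, then its environment is flat.
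\end{theorem}

Throughout this section the walk is recurrent and $(Z_t-b_t)/\sigma_t$ converges to the standard normal law.

\subsection{Frames and arcs.}
We regard $g_t=(b_t,\sigma_t)$ as a point of the upper half-plane with its hyperbolic metric $d$, which is invariant under increasing affine changes of the space variable. For $g=(b,\sigma)$, let $\Phi_g$ and $\gamma_g$ be the normal distribution function and density with mean $b$ and variance $\sigma^2$.

Since $Z_t$ is integer valued and moves by unit steps, $\sigma_t\to\infty$, and there is a non-increasing function $\eps(t)\to0$ with
\[
\sup_x|\Prob(Z_t\le x)-\Phi_{g_t}(x)|+d(g_t,g_{t+1})\le\eps(t).
\]
The \emph{arc of size $\eta$} at time $t$ is $I=[t,t^+)$, where $t^+$ is the first later time with $d(g_t,g_{t^+})\ge\eta$. A sequence of arcs is \emph{short} if $t\to\infty$, $\eta\to0$ and $\eta/\eps(t)\to\infty$. An arc is \emph{standard} if $\eta=\sqrt{\eps(t)}$.

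A sequence $t_n\to\infty$ defines a \emph{frame}, namely the coordinates $y=(x-b_{t_n})/\sigma_{t_n}$. In a frame we read sites, intervals and the points $g_t$ in these coordinates. We omit the index $n$ and pass to subsequences freely. A function on $\Z$ is evaluated at $y$ by taking the first site with coordinate at least $y$.

Consider short arcs $I$ \emph{at the point $g=(b,\sigma)$} of a frame, meaning that $g_t\to g$ at their initial times. We may assume that $(g_{t^+}-g_t)/\eta$ converges to a vector $(\dot b,\dot\sigma)$ of hyperbolic length one. We call the non-zero affine function $\ell(y)=\dot b+\dot\sigma(y-b)/\sigma$ the \emph{direction} of the arcs. Then
\begin{equation}\label{arc}
\Delta_I/\eta\to\gamma_g\ell\ \text{ uniformly},\qquad \frac{U_I}{|I|}\,M\to\gamma_g\,dy\ \text{ weakly}.
\end{equation}
Eventually $|I|\ge2$, so $U_I>0$ on any given compact interval.

\subsection{The local structure of the environment.}

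\begin{proposition}\label{local}
Let $I$ be short arcs at $g=(b,\sigma)$, with direction $\ell$. Along a subsequence one of the following holds.

{\bf (Diffusive)} There are a polynomial $W$ of degree at most $2$ and a set $E$ of at most three points such that, on each component of $\R\setminus E$, suitable multiples of $S$ and $M$ converge vaguely to $e^Wdy$ and $e^{-W}dy$. The function $(y-b)/\sigma^2-W'(y)$ is a non-negative multiple of $\ell$.

{\bf (Ballistic)} If $y<y'<y''$ and $\ell>0$ on $[y,y'']$, then
\begin{equation}\label{ball}
U_I(y)\asymp\eta S[y,y'),\qquad S[y',y'')=o(S[y,y')).
\end{equation}
The mirror statement holds where $\ell<0$.
\end{proposition}

\begin{proof}
Take a second sequence of short arcs $\tilde I$ at a point $\tilde g\ne g$, for instance at the first later time when the distance from $g$ reaches $1$. Write $\gamma=\gamma_g$, and mark the objects attached to $\tilde I$ with a tilde. Put
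\[
w=\frac{U_I}{|I|},\qquad \tilde w=\frac{U_{\tilde I}}{|\tilde I|},\qquad
\theta=\max\Big(\frac\eta{|I|},\frac{\tilde\eta}{|\tilde I|}\Big),\qquad
A=\frac{\Delta_I}{\theta|I|},\qquad \tilde A=\frac{\Delta_{\tilde I}}{\theta|\tilde I|}.
\]
By \eqref{arc}, $A\to\lambda\gamma\ell$ and $\tilde A\to\tilde\lambda\tilde\gamma\tilde\ell$ uniformly, for constants $\lambda,\tilde\lambda\ge0$ with $\max(\lambda,\tilde\lambda)=1$. With $R=\tilde w/w$ and $\xi_x=\theta r_x/w(x+1)>0$, the identity \eqref{flux} gives
\begin{align}
R(x+1)-R(x)&=\xi_x\big(R(x)A(x)-\tilde A(x)\big),\label{ratio}\\
w(x)/w(x+1)&=1+\xi_xA(x).\label{logw}
\end{align}

\emph{Step 1: $R\to\tilde\gamma/\gamma$ locally uniformly off the zeros of $\ell\tilde\ell$.}
In this step we may exchange the two sequences of arcs and reflect the line. So assume that $\lambda=1$ and that $\ell>0$ near the point considered. Given $\delta>0$, choose a neighborhood $K$ of this point on which $\tilde\gamma/\gamma$ oscillates by less than $\delta$ and on which, eventually, $A>0$ and $|\tilde A/A-\rho|<\delta$ for a constant $\rho$.

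By \eqref{ratio}, once $R$ exceeds $\rho+\delta$ it increases up to the right end of $K$. Once it is below $\rho-\delta$, it decreases. Thus $R$ is within $2\delta$ of a monotone function on $K$. By \eqref{arc}, the averages of $R$ over subintervals with respect to $wM$ converge to the averages of $\tilde\gamma/\gamma$ with respect to $\gamma\,dy$. Near the middle of $K$, the values of $R$ lie, up to $4\delta$, between two such averages. This proves the claim.

\emph{Step 2.} Put $h=\lambda\ell-\tilde\lambda\tilde\ell$. Off the zeros of $\ell\tilde\ell$, equation \eqref{ratio} now reads
\[
R(x+1)-R(x)=\xi_x\big(\tilde\gamma h+o(1)\big).
\]
Suppose $h\equiv0$. Then $\lambda>0$. Since $\tilde\gamma/\gamma$ is constant on no interval, $\sum_K\xi_x\to\infty$ for every interval $K$. By \eqref{logw}, $U_I(y')=o(U_I(y))$ if $y<y'$ and $\ell>0$ on $[y,y']$, and symmetrically where $\ell<0$. Together with \eqref{flux} and \eqref{arc}, this gives the ballistic alternative.

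Suppose $h\not\equiv0$, and let $E$ be the set of zeros of $\ell\tilde\ell h$. Off $E$ the measure $\sum\xi_x\delta_x$ converges vaguely to $k\,dy/(\gamma h)$, where $k=(\ln(\tilde\gamma/\gamma))'$ is a non-zero affine function. The limit is non-negative. A quotient of two non-zero affine functions that does not change sign is constant, so $k=c_*h$ with $c_*>0$.

The limit has no atoms, so $\xi_x\to0$ locally uniformly, and we may sum the logarithm of \eqref{logw}. Define $W$ by $W'=(y-b)/\sigma^2-c_*\lambda\ell$. On the component of $\R\setminus E$ containing a point $y_1$ we obtain
\begin{equation}\label{precise}
\frac{w}{w(y_1)}\to\frac{\gamma\, e^{W-W(y_1)}}{\gamma(y_1)},\qquad
\frac{\theta S}{w(y_1)}\to\frac{c_*e^{W-W(y_1)}}{\gamma(y_1)}\,dy,\qquad
w(y_1)M\to\gamma(y_1)e^{W(y_1)-W}dy.
\end{equation}
Here the second limit follows from $\theta r_x=\xi_xw(x+1)$, and the third from \eqref{arc}.
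\end{proof}

The two alternatives exclude each other and are determined by $S$ alone. So are $W'$ in the first case and the sign of $\ell$ in the second. We may therefore call a frame \emph{diffusive} or \emph{ballistic}, and the corresponding conclusion then holds for all short arcs in that frame. The conclusions are uniform on compact sets of points $g$, since a sequence of exceptions would have a subsequence contradicting the proposition.

\subsection{Passing from one scale to another.}
In a diffusive frame, attach to $g=(b,\sigma)$ the numbers
\[
\kappa=W''\sigma^2,\qquad \nu=W'(b)\sigma,\qquad \Psi(g)=\kappa^2+\nu^2 .
\]
In the coordinate $(y-b)/\sigma$, the derivative of $W$ is the affine function with slope $\kappa$ and constant term $\nu$. Unless $(\kappa,\nu)=(1,0)$, Proposition \ref{local} says that $(\dot b,\dot\sigma)$ is a positive multiple of
\begin{equation}\label{field}
Y(g)=\sigma\,(-\nu,\,1-\kappa).
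\end{equation}

\begin{lemma}\label{forward}
Let the frame at times $t_n$ be diffusive, with $W'\not\equiv0$. For every $\Lambda$ there are times $t_n'\ge t_n$ such that $g_s$ stays in a compact set for $s\in[t_n,t_n']$, $\Psi(g_{t_n'})\ge\Lambda$, and $\Psi(g_s)\ge\Psi(g_{t_n})-o(1)$ on $[t_n,t_n']$.
\end{lemma}

\begin{proof}
Cut the time after $t_n$ into consecutive standard arcs. Suppose first that $W''>0$. The function $H(g)=W(b)+\frac12W''\sigma^2-\ln\sigma$ has compact sublevel sets, and its derivative along $Y$ is $-\nu^2-(1-\kappa)^2$. Fix $H_0>H(0,1)$. For large $n$, every arc that starts in $\{H_0\le H\le H_0+1\}$ decreases $H$. So $g_t$ never leaves $\{H\le H_0+1\}$, which contradicts $\sigma_t\to\infty$.

Hence $\kappa\le0$. Along $Y$ we have $\dot\kappa=2\kappa(1-\kappa)$ and $\dot\nu=\nu(1-2\kappa)$, so $\dot\Psi\ge2\Psi$. As long as $\Psi(0,1)/2\le\Psi\le\Lambda$ and $g_t$ is in a given compact set, each arc therefore increases $\Psi$ by at least $c\eta$ for large $n$, with $c$ independent of the compact set. So $\Psi$ reaches $\Lambda$ after arcs of bounded total size.
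\end{proof}

We need a measure of the distance from flatness that ignores the set $E$. Use the coordinate $(x-b_t)/\sigma_t$. For $i=1,\dots,7$, let $s_1,\dots,s_4$ be the $S$-masses of the four unit intervals of $[5i,5i+4)$, and put $\delta_i=|\ln(s_2/s_1)|+|\ln(s_4/s_3)|$. Let $\delta(t)$ be the median of $\delta_1,\dots,\delta_7$.

In a ballistic frame $\delta(t_n)\to\infty$. In a diffusive frame, the closures of at least four of the seven blocks avoid $E$. On such a block, $\delta_i$ tends to $|W'(y_1)|+|W'(y_2)|$ for two points of the block at distance at least $1$. Hence, for an absolute constant $C_0$,
\begin{equation}\label{delta}
C_0^{-1}\sqrt{\Psi(g_s)}-o(1)\le\delta(s)\le C_0\sqrt{\Psi(g_s)}+o(1),
\end{equation}
uniformly over times $s\ge t_n$ for which $g_s$ lies in a compact set.

\begin{lemma}\label{zeroinf}
Either $\delta(t)\to0$ or $\delta(t)\to\infty$.
\end{lemma}

\begin{proof}
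Suppose that some diffusive frame has $W'\not\equiv0$. Then $\delta_*=\liminf\delta<\infty$, and $\limsup\delta=\infty$ by Lemma \ref{forward}. Fix $D>C_0^2(\delta_*+1)$. Choose $\bar t_n\to\infty$ with $\delta(\bar t_n)\le\delta_*+1$, and let $t_n$ be the last time before $\bar t_n$ with $\delta(t_n)>D$.

The times $t_n$ and $t_n+1$ define asymptotically the same frame. This frame is diffusive because $\delta(t_n+1)\le D$, and $\sqrt{\Psi(0,1)}\ge D/C_0$ by \eqref{delta}. Apply Lemma \ref{forward} with $\Lambda$ so large that $t_n'>t_n$ and $\delta(t_n')>D$. Then $t_n<\bar t_n<t_n'$, and hence $\delta(\bar t_n)\ge D/C_0^2-o(1)$. This is a contradiction.

So every frame has a subsequence along which $\delta$ tends to $0$ or to $\infty$. Since consecutive times define the same frame, $\delta$ crosses the level $1$ only finitely often.
\end{proof}

\subsection{The diffusive case.}

\begin{lemma}\label{flatcase}
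If $\delta(t)\to0$, the environment is flat.
\end{lemma}

\begin{proof}
All frames are diffusive with $W'=0$. By \eqref{field}, along a standard arc $\sigma_t$ increases by $(1+o(1))\eta\sigma_t$, while $b_t$ changes by $o(\eta\sigma_t)$. Thus $b_t=o(\sigma_t)$.

In the proof of Proposition \ref{local}, with $g=(0,1)$, the functions $\ell,\tilde\ell,h$ are then multiples of $y$, so $E=\{0\}$. Every sequence $N_n\to\infty$ is asymptotic to some $\sigma_{t_n}$. Hence, at all large scales, $S$ and $M$ are asymptotically proportional to Lebesgue measure on each open half-line.

In particular $S[N,2N)/S[N/2,N)\to2$. Summing over dyadic blocks gives, for fixed $0<\rho<1$ and large $N$,
\[
S[0,\rho N]\le C\sqrt\rho\,S[N,2N).
\]
The same holds for $M$ and on the negative side, so no mass accumulates at the origin.

It remains to match the constants on the two sides. By \eqref{flux}, the last estimate, and \eqref{precise} with $y_1=\pm1$,
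\[
|w(\rho)-w(-\rho)|\le C\theta S[-\rho,\rho]\le C\sqrt\rho\,(w(1)+w(-1)).
\]
Also $w(\pm\rho)/w(\pm1)\to\gamma(\rho)/\gamma(1)$. Letting $\rho\to0$ gives $w(1)/w(-1)\to1$. By \eqref{precise}, the constants agree for both $S$ and $M$.
\end{proof}

\subsection{The ballistic case.}
Suppose now that $\delta(t)\to\infty$, so that every frame is ballistic. We first show that the motion is directed away from the starting point.

\begin{lemma}\label{outward}
If $-b_{t_n}/\sigma_{t_n}\to y_0\in[-\infty,\infty]$, then short arcs at $t_n$ have $\ell>0$ on $(y_0,\infty)$.
\end{lemma}

\begin{proof}
Otherwise $\ell<0$ near an interval $[y_1,y_3]\subset(y_0,\infty)$. Split it into $J=[y_1,y_2)$ and $J'=[y_2,y_3)$. By the mirror image of \eqref{ball}, $S(J')/S(J)\to\infty$. Enlarge $\eta$, keeping the arcs short, so that $\eta S(J')/S(J)\to\infty$. This does not affect the sign of $\ell$.

We have $U_I(y_3)\asymp\eta S(J')$, and $U_I\le C\eta S(J)$ on $J$. By \eqref{arc}, $\sum_JU_I(x)m_x\ge c|I|$, and so $|I|/M(J)\le CS(J)$. Lemma \ref{green} gives $U_I(y_3)\le CS(J)$, a contradiction.
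\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
By Lemmas \ref{zeroinf} and \ref{flatcase} it suffices to exclude $\delta(t)\to\infty$. After a reflection, there are arbitrarily large times $\tau_0$ with $b_{\tau_0}\ge0$. Take one of them, so large that \eqref{ball} and Lemma \ref{outward} give the estimates below uniformly.

Cut the time after $\tau_0$ into standard arcs $I_i=[\tau_i,\tau_{i+1})$ of sizes $\eta_i$. Abbreviate $g_{\tau_i}$ to $(b_i,\sigma_i)$, and let $k\le\infty$ be the first index with $b_k\le-\sigma_k$. In the original coordinate put
\[
z_i=b_i+2\sigma_i,\qquad s_i=S[z_i,z_i+\sigma_i),\qquad L_i=\eta_0+\dots+\eta_{i-1}.
\]
In any frame formed by times $\tau_i$ with $i<k$ we have $\ell>0$ on $(1,\infty)$. Since $\dot b^2+\dot\sigma^2=1$, this implies $\ell(2)\ge1/\sqrt2$. Hence $z_{i+1}-z_i\ge\eta_i\sigma_i/2$.

Let $i\le j\le k$ and $L_j-L_i\le2$. Then $[z_i,z_j+\sigma_j)\subset[z_i,z_i+C\sigma_i)$, and by \eqref{ball} this interval has $S$-mass at most $2s_i$. If also $L_j-L_i\ge1$, then $z_j\ge z_i+c\sigma_i$, and \eqref{ball} gives $s_j\le s_i/4$. By iteration,
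\begin{equation}\label{decay}
s_j\le C2^{-L_j}s_0,\qquad S[z_i,z_j)\le Cs_i\qquad(i\le j\le k).
\end{equation}
If $k=\infty$, then $z_j\ge\sigma_j\to\infty$ and $S[z_0,\infty)<\infty$. This contradicts recurrence.

So $k<\infty$. Put $I=[\tau_0,\tau_k)$. By \eqref{flux}, \eqref{ball} and \eqref{decay},
\[
U_I(z_k)\le\sum_{i<k}\big(U_{I_i}(z_i)+C\eta_iS[z_i,z_k)\big)\le C\sum_{i<k}\eta_is_i\le Cs_0 .
\]
Put $x_1=b_0+\sigma_0/4$ and $x_2=b_0+\sigma_0/2$. Since $|\Delta_I|\le1$, it follows that
\[
U_I(x_2)\le U_I(z_k)+S[x_2,z_k)\le CS[x_2,b_0+3\sigma_0).
\]
On the other hand, for $0\le x\le x_2$ we have $\Prob(Z_{\tau_0}>x)>0.3$ and $\Prob(Z_{\tau_k}>x)<0.2$. Thus $\Delta_I<-0.1$ there, and $U_I(x_2)\ge0.1\,S[x_1,x_2)$. As $\tau_0\to\infty$, the two bounds contradict \eqref{ball}, because $\ell>0$ on $(0,\infty)$ at time $\tau_0$.
\end{proof}

\section{Arbitrary limit laws in a stationary environment}\label{s:stat}

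\begin{theorem}\label{stat}
Under the assumptions of Theorem \ref{A}, for almost every environment, a limit law of the walk can only be Gaussian.
\end{theorem}

Almost surely $\Sigma(j)=o(|j|)$. By Atkinson's theorem \cite{At}, the ergodic sums of an integrable function of mean zero return to a bounded set infinitely often. So $S$ and $M$ are infinite on both half-lines, and the walk is null recurrent.

\emph{Throughout this section we assume that a non-Gaussian limit law occurs with positive probability}, and we seek a contradiction.

\subsection{Windows and curves.}
By the convergence of types theorem we may normalize the laws of $Z_t$ by averages of their quantiles. This makes $b_t$, $\sigma_t$ and the limit law measurable in the environment. By Egorov's theorem and inner regularity, there are a compact set $\mathcal K$ of non-degenerate non-Gaussian laws and an event $\mathcal G$ of positive probability such that, on $\mathcal G$, the limit law lies in $\mathcal K$ and the convergence is uniform.

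Call a site \emph{good} if the environment seen from it lies in $\mathcal G$. Fix a typical environment. By the ergodic theorem, the gaps between good sites in $[-L,L]$ are $o(L)$.

A \emph{window} is a sequence of coordinates $y=(x-x_n)/L_n$, with $L_n\to\infty$, in which every interval eventually contains good sites. In particular, $x_n=0$ gives a \emph{centered} window for any $L_n\to\infty$. As before we omit $n$ and pass to subsequences. We say that $S$ or $M$ is \emph{uniform} in a window if a suitable multiple of it converges vaguely to $dy$ on $\R$. We use two facts.

\smallskip
\noindent{\bf (Magnification)} Suppose that a multiple of $S$ or $M$ converges on some interval to a measure with non-zero absolutely continuous part. Magnify at a point where this measure has a finite positive derivative, by factors tending to infinity slowly enough. This gives a window in which the measure in question is uniform. If the other one was uniform, it remains so.

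\smallskip
\noindent{\bf (No flat window)} $S$ and $M$ are not both uniform in any window. Otherwise Theorem \ref{stone}, applied from good sites tending to $0$, would show that $\mathcal K$ contains a Gaussian law.

\smallskip
Fix a window and $z\in\R$. Start the walk at good sites converging to $z$, whose limit laws converge to some $\mu\in\mathcal K$. For $g=(b,\sigma)$ with $\sigma\ge0$, let $\mu_g$ be the image of $\mu$ under $y\mapsto b+\sigma y$, and let $F_g$ be its distribution function. Let $g_t$ be the centering and scaling of the walk, read in the window. During an initial time that tends to infinity and is $o(L_n)$, we reset $g_t=(z,0)$.

If $g_{t_n}\to g$, the law of $Z_{t_n}$ converges to $\mu_g$. The map $g\mapsto\mu_g$ is injective and proper, so on bounded sets consecutive points $g_t$ are at Euclidean distance $o(1)$. By null recurrence, $(g_t)_{t\ge0}$ is unbounded for each $n$. Therefore its initial pieces, up to the exit from large balls, converge along a subsequence to an increasing family of compact connected sets. Their union $\Gamma$, the \emph{curve from $z$}, is connected and unbounded and contains $(z,0)$. Each of its points is a limit of points $g_t$ with $t$ even.

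\subsection{Regularity of the limit law.}

\begin{lemma}\label{reg}
Suppose that $\Gamma$ contains a point with $\sigma>0$. Then $\mu$ is the sum of finitely many atoms and a measure $f\,dy$. If $f$ is unimodal, then it is locally Lipschitz on the interval $\{f>0\}$ off a finite set.
\end{lemma}

\begin{proof}
Let $g\in\Gamma$ have $\sigma>0$. Take $g'\to g$ in $\Gamma$ with $e=|g'-g|>0$ and with $(g'-g)/e$ convergent. In the sense of distributions, $(F_g-F_{g'})/e\to\ell\mu_g$ for a non-zero affine function $\ell$.

By Lemma \ref{shape}(b), for every $\kappa>0$ the measure $\mu_{g'}-\kappa\mu_g$ changes sign at most twice. Taking $\kappa=1$, we see that $F_g-F_{g'}$ is monotone on each of three intervals. We may assume that the two cut points converge. Away from their limits, $\ell\mu_g$ is then locally a monotone function. This proves the first claim.

Let $f_g$ be the density of the absolutely continuous part of $\mu_g$, and suppose that it is unimodal. Using all $\kappa$, we see that $f_{g'}/f_g$ is monotone on each of two intervals, up to a null set. Away from a finite set, $f_g$ has locally bounded variation. So, away from that set, $(f_{g'}/f_g-1)/e$ is locally bounded in $L^1$ on $\{f_g>0\}$. By monotonicity it is locally bounded in $L^\infty$, off one more point. Hence the same is true of $-(\ell f_g)'=\lim(f_{g'}-f_g)/e$.
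\end{proof}

\subsection{The speed measure is degenerate in every window.}

\begin{lemma}\label{nouniform}
$M$ is not uniform in any window.
\end{lemma}

\begin{proof}
Suppose it is. Multiply all $c_j$ by a common constant so that $M\to dy$; then $M$ restricted to either parity class tends to $\frac12dy$. Consider the curve from a point $z$. By Lemma \ref{shape}(c), $\mu_g\le2\,dy/|y-z|$ on $\R\setminus\{z\}$ for all $g\in\Gamma$. So $\sigma>0$ on $\Gamma\setminus\{(z,0)\}$, and the only possible atom of $\mu_g$ is $z$. By Lemma \ref{shape}(a), $f_g$ is unimodal, and Lemma \ref{reg} applies.

Fix $g\in\Gamma$ with $\sigma>0$, and a small $\rho>0$. Let $I$ run from a time at which $g_t\to g$ until the first exit from the ball of radius $\rho$ around $g$, at a point converging to $g'$. Then $U_IM/|I|$ converges to a mixture of the laws $\mu_h$ with $|h-g|\le\rho$. Denote its density by $f_I$. The increasing affine map taking $\mu_g$ to $\mu_{g'}$ has at most one fixed point.

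Let $K$ be a compact interval with $z\notin K$, near which $f_g$ is positive and Lipschitz. Suppose that $\rho$ is small and that $K$ avoids the fixed point. Then $f_I$ is Lipschitz on $K$, and $\Delta_I\to F_g-F_{g'}\neq0$ uniformly on $K$. By \eqref{flux}, $U_I$ is monotone on $K$. So $U_I/|I|\to f_I$ pointwise inside $K$, and there
\begin{equation}\label{Slim}
\frac S{|I|}\to\frac{-f_I'}{F_g-F_{g'}}\,dy .
\end{equation}

\emph{Case 1: for some starting point, $f$ is not a step function.}
Then there are two disjoint intervals $K$ as above on which $f_g$ is not constant. For small $\rho$ the same is true of $f_I$, and one of the two intervals avoids the fixed point. The limit \eqref{Slim} is non-zero and absolutely continuous. Magnification makes both $S$ and $M$ uniform, which is impossible.

\emph{Case 2: for all starting points, $f$ is a step function, positive on a bounded interval.}
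Write $y_1\prec y_2$ if $y_1$ has a neighborhood $V_1$ such that $S(V_1)=o(S(V_2))$ for every neighborhood $V_2$ of $y_2$. This relation cannot hold in both directions.

Let $\rho\to0$ along a sequence for which the fixed points converge in $[-\infty,\infty]$. Let $V$ be a neighborhood of an endpoint of $\{f_g>0\}$. For small $\rho$, it contains a site where $U_I=o(|I|)$ and a site where $U_I\ge c|I|$. So $S(V)\ge c|I|$ by \eqref{flux}. Inside a step, the limit \eqref{Slim} is zero. We conclude:

\smallskip
$(*)$ With at most one exception, every point $y\ne z$ in the interior of a step of $f_g$ satisfies $y\prec y'$ for both endpoints $y'$ of $\{f_g>0\}$.

\smallskip
One of the two endpoints, say the right one, is not constant on $\Gamma$. So there is a compact interval $J$, with $z\notin J$, such that every $y\in J$ is the right endpoint for some $g$ in a fixed compact subset of $\Gamma\setminus\{(z,0)\}$. Shrinking $J$, we may assume that all points of $J$ to the left of $y$ lie inside the last step of that $f_g$.

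Now start from an interior point of $J$. Near the beginning of its curve we find a law whose density is positive exactly on an interval $(a_1,a_1')$ with closure in $J$. Starting inside this interval, we find in the same way $(a_2,a_2')$ with closure in $(a_1,a_1')$. By $(*)$, all but finitely many $y\in(a_2,a_2')$ satisfy both $y\prec a_1$ and $y\prec a_2$. Fix such a $y$. By $(*)$ for the law with right endpoint $y$, we have $a_1\prec y$ or $a_2\prec y$. This is a contradiction.
\end{proof}

We say that $M$ \emph{grows rapidly to the right of $z$} if $M(K)/M(K')\to0$ whenever $K,K'\subset(z,\infty)$ are disjoint compact intervals with $K'$ to the right of $K$. Rapid growth to the left is defined symmetrically.

\begin{lemma}\label{rapid}
In every window and for every $z$, along a subsequence, $M$ grows rapidly to the right or to the left of $z$.
\end{lemma}

\begin{proof}
The support of $\mu$ has at least two points, and $\Gamma$ is unbounded. So for some $y_*$ in the support, $b+\sigma y_*$ is unbounded on $\Gamma$, say from above. By connectedness it takes every value larger than $z$. Thus every interval $K'$ to the right of $z$ has an interior charged by some $\mu_g$ with $g\in\Gamma$. By Lemma \ref{shape}(c), the $M$-mass between the starting site and $K'$ is $O(M(K'))$.

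Suppose that $M(K')/M(K)$ is bounded along a subsequence, for a pair as in the definition. On the open interval $J$ between $K$ and $K'$, we may then assume that $M/M(K)$ converges to a finite measure $M_\infty$. By Lemma \ref{shape}(c), $\mu_g\le2M_\infty$ on $J$ for all $g\in\Gamma$.

Choose $y\in J$ that is not an atom of $M_\infty$, and $g\in\Gamma$ with $b+\sigma y_*=y$. Then $y$ belongs to the support of $\mu_g$ and is not an atom of it. In particular $\sigma>0$. By Lemma \ref{reg}, $\mu_g$ has a non-zero absolutely continuous part in $J$, and hence so does $M_\infty$. Magnification now contradicts Lemma \ref{nouniform}.
\end{proof}

\subsection{Rapid growth is incompatible with stationarity.}

\begin{proof}[Proof of Theorem \ref{stat}]
\emph{Step 1: the direction of growth is the same at all scales.}
Apply Lemma \ref{rapid} to all rational $z$ in a centered window. Along a subsequence there is $z_*\in[-\infty,\infty]$ such that $M$ grows rapidly away from $z_*$ on both sides.

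Call $L$ \emph{rising} if $M[3L,4L)\ge M[L,2L)$. Along rising scales $z_*\le4$. Hence, for large $L$, if $L$ is rising then so is $5L$. If there are arbitrarily large rising scales, then all the scales $5^kL_0$ are rising for some $L_0$, and $z_*\le0$ in every centered window. If there are not, then $z_*\ge0$ in every centered window. In the first case, summing over the intervals $[4^{-k-1}x,4^{-k}x]$ gives
\begin{equation}\label{R}
\lim_{x\to\infty}\frac{M[0,\lambda x)}{M[0,x)}=\infty\qquad\text{for every }\lambda>1 .
\end{equation}
In the second case the mirror statement holds. Both properties are shift invariant, so one of them holds almost surely. By reflection we may assume that it is \eqref{R}.

\emph{Step 2: \eqref{R} cannot hold almost surely.}
Take $\lambda=1.05$. Call a site $z$ \emph{regular} if $M[z,z+\lambda l)\ge4M[z,z+l)$ for all $l\ge l_0$. Choose $l_0\ge10$ so large that the regular sites have density greater than $0.9$. Put
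\[
x_k=\min\{x\ge1:M[0,x)\ge2^k\},\qquad d_k=x_{k+1}-x_k .
\]
Since $\Sigma(j)=o(j)$, we have $k=o(x_k)$.

Let $z\in[0,x_{k-1})$ be regular; such sites exist for large $k$. Then $M[z,x_k)>2^{k-1}$, and therefore
\[
x_{k+1}\le z+\lambda\max(x_k-z,l_0)+1 .
\]
If $d_k>2l_0+1$, this forces $x_k-z\ge19d_k$. If moreover $d_{k-1}\le2d_k$, it follows that the $16d_k$ sites preceding $x_{k-1}$ are non-negative and not regular.

Let $X=x_K$ with $K$ large, and divide the gaps $[x_k,x_{k+1})$ with $k<K$ into three classes. The gaps with $d_k\le2l_0+1$ have total length $o(X)$. Those with $d_{k-1}>2d_k$ have total length at most $X/2$. With finitely many exceptions, each remaining gap lies in a maximal run of non-regular sites of $[0,X)$, extended to the right by $3/16$ of its length. These gaps have total length at most $0.12X+o(X)$. The three classes together must have length $X-O(1)$, a contradiction.
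\end{proof}

\section{Quasi-periodic environments}\label{s:qp}

Write $\Sigma_x$ for the potential at the phase $x$. Then $\Sigma_x(j+l)-\Sigma_x(j)=\Sigma_{x+j\alpha}(l)$. Put
\[
\omega(l)=\sup_x|\Sigma_x(l)|,\qquad D_n(x)=\sum_{0\le i,j<Q_n}e^{\Sigma_x(i)-\Sigma_x(j)} .
\]
The first assertion of the next lemma is due to Herman \cite{H}.

\begin{lemma}\label{herman}
If $\varphi$ is absolutely continuous with mean zero, then $\omega(Q_n)\to0$, and $D_n(x)/D_n(x')\to1$ uniformly in $x,x'$.
\end{lemma}

\begin{proof}
Write $\varphi=\psi+\chi$, where $\psi$ is a trigonometric polynomial of mean zero and $\chi$ has variation less than $\eps$. The ergodic sums of $\psi$ have the form $h(x+l\alpha)-h(x)$ with $h$ smooth. The sums of $\chi$ of length $Q_n$ are at most $\eps$, by the Denjoy--Koksma inequality. This gives $\omega(Q_n)\to0$.

If $|x-x'|\le2/Q_n$, the arcs $[x,x']+j\alpha$ with $1\le j\le Q_n$ cover each point at most five times. Hence $\max_{0\le j\le Q_n}|\Sigma_x(j)-\Sigma_{x'}(j)|\le5\eps+o(1)$, and $D_n(x)/D_n(x')\to1$ for such pairs. Since $\omega(Q_n)\to0$, also $D_n(x+l\alpha)/D_n(x)\to1$ uniformly for $0\le l\le Q_n$. These points $x+l\alpha$ are $2/Q_n$-dense.
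\end{proof}

Now let $\varphi$ be analytic, so that $|\hat\varphi(k)|\le Ce^{-\rho|k|}$ for some $\rho>0$. Write $Q=Q_n$ and $Q'=Q_{n+1}$. Let $\vartheta$ be $Q\alpha$ minus the nearest integer, so that $1/(2Q')<|\vartheta|<1/Q'$. The \emph{resonant potential} is
\[
H_n(y)=\sum_{0<|j|Q\le Q'/2}\frac{\hat\varphi(jQ)}{1-e^{-2\pi ij\vartheta}}\,e^{2\pi ijy}.
\]
Its $j$th coefficient has modulus between $a_{jQ}/(2\pi)$ and $a_{jQ}/4$.

\begin{lemma}\label{reson}
For each $K$, uniformly in $x$ and in $l\in Q\Z$ with $|l|\le KQ'$,
\[
\Sigma_x(l)=H_n(Qx+l\vartheta)-H_n(Qx)+o(1).
\]
If $\beta(\alpha)<\infty$, there is $J$ such that the part of $H_n$ with $|j|>J$ tends to $0$ in $C^2$.
\end{lemma}

\begin{proof}
The main term is exactly the ergodic sum of the modes $k=jQ$ that appear in $H_n$. Any other mode contributes at most $|\hat\varphi(k)|\min(|l|,\,2|k|\,\|l\alpha\|/\|k\alpha\|)$, where $\|l\alpha\|\le K/Q$. For such a mode, either $|k|>Q'/2$ or $\|k\alpha\|\ge1/(2Q)$. In both cases the contribution is at most $4K|k\hat\varphi(k)|$. For fixed $k$ it tends to zero, so dominated convergence gives the first claim.

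The second claim follows from $a_{jQ}\le CQ'e^{-\rho|j|Q}$ and $Q'\le e^{(\beta(\alpha)+1)Q}$.
\end{proof}

\section{Proofs of the main theorems}\label{s:main}

\subsection{Proof of Theorems \ref{A} and \ref{B}.}
If the environment is flat, $T$ is regularly varying of index $2$. Theorem \ref{stone} with $W=0$, $\mathsf s_n=S[0,N)$ and $\mathsf m_n=\frac12M[0,N)$ gives the invariance principle with the stated $\sigma_t$. This implies the CLT, and Theorem \ref{fixed} closes the circle. Theorem \ref{B} is proved.

Flatness is shift invariant, so in Theorem \ref{A} it has probability $0$ or $1$. If the probability is $1$, we are in case (a). If it is $0$, then Theorem \ref{stat} excludes non-Gaussian limits and Theorem \ref{B} excludes Gaussian ones. \qed

\subsection{Proof of Theorem \ref{C}.}
The walk is recurrent for every $x$, because $\Sigma_x(\pm Q_n)$ is bounded. Choose integers $K_n\to\infty$ with $K_n^2\omega(Q_n)\to0$, and put $L_n=K_nQ_n$. On $|j|\le K_nL_n$, the potential differs by $o(1)$ from a $Q_n$-periodic function, uniformly in $x$.

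For any sequence of phases $x_n$, Theorem \ref{stone} therefore applies with $W=0$ and $\mathsf s_n\mathsf m_n=K_n^2D_n(x_n)$. By Lemma \ref{herman}, at the times $t_n=\lfloor K_n^2D_n(0)\rfloor$ the law of $Z_{t_n}/L_n$ converges to the standard normal law, uniformly in $x$. By convergence of types, every quenched or annealed limit law is Gaussian. This proves (b), and (a) follows from Theorem \ref{B}. \qed

\subsection{Proof of Theorem \ref{D} (a).}
If $a_k\to0$, then $H_n\to0$ uniformly. By Lemma \ref{reson},
\[
\omega_n:=\max\{\omega(l):l\in Q_n\Z,\ |l|\le Q_{n+1}\}\to0 .
\]
Let $Q_n\le N<Q_{n+1}$, and fix $d$. Expand integers greedily in terms of the $Q_i$. This shows that every integer in $[-Q_{n+d},Q_{n+d}]$ lies within $Q_{n-d}$ of some $l$ with $\omega(l)\le\omega_{n-d}+\dots+\omega_{n+d}$.

Let $d\to\infty$ slowly. For each $K$ we obtain an $o(N)$-dense set of translations in $[-KN,KN]$ that change $S$ and $M$ by factors $1+o(1)$. Hence $S/S[0,N)$ and $M/M[0,N)$, read at scale $N$, are locally bounded, and their limits are translation invariant. So the environment is flat, uniformly in $x$.

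Divide $N$ by $Q_n$ with remainder. Using $\omega_n\to0$ for the complete blocks and flatness for the remainder, we get
\[
T(N)=(1+o(1))\,(N/Q_n)^2D_n(x).
\]
By Lemma \ref{herman}, $\sigma_t$ can be chosen independent of $x$. Finally, by symmetry in $i$ and $j$,
\[
\frac{D_n(x)}{Q_n^2}=\frac1{Q_n^2}\sum_{i,j}\cosh\big(\Sigma_x(i)-\Sigma_x(j)\big)\ge\frac1{2Q_n^2}\sum_{i,j}\big(\Sigma_x(i)-\Sigma_x(j)\big)^2 .
\]
By Parseval's identity and Fatou's lemma, the integral of the right side over $x$ has lower limit at least $\sum a_k^2/(4\pi^2)$. If this sum diverges, then $T(N)/N^2\to\infty$, and so $\sigma_t=o(\sqrt t)$. \qed

\subsection{Proof of Theorem \ref{D} (b).}
If $a_k\ge c$ and $k$ is large, then $\|k\alpha\|\le Ce^{-\rho k}$. By Legendre's theorem $k=jQ_n$ with $\|k\alpha\|=j|\vartheta|$, and then $k\le Q_{n+1}/2$. So, with $A_n=\sup|H_n|$ and $N=1/|\vartheta|$, along a subsequence
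\[
c\le A_n\le CNe^{-\rho Q}.
\]
By Lemma \ref{reson} we may assume that $A_n\to A\in(0,\infty]$ and that $H_n/A_n\to H$ in $C^2$, where $H$ is a non-constant trigonometric polynomial. We also assume $\vartheta>0$; the other case is symmetric.

Over $Q$ steps the resonant potential changes by $O(A_nQ/N)=o(1)$. Applying Lemma \ref{reson} at the phases $x+j\alpha$, $0\le j<Q$, we obtain, for $l\in Q\Z$ with $|l|\le KN$,
\begin{equation}\label{block}
S[l,l+Q)=(1+o(1))\,e^{H_n(Qx+l/N)-H_n(Qx)}\,S[0,Q).
\end{equation}
The sums of $c_j$ satisfy the same relation with the opposite exponent.

For any $x$, compare two intervals of equal length $cN$ on which $H(Qx+l/N)$ is close to its maximum and to its minimum, respectively. By \eqref{block}, the ratio of their $S$-masses stays away from $1$. So the environment is not flat, and by Theorem \ref{C}(a) there is no quenched limit theorem.

For the annealed law, take $L=N$ if $A<\infty$ and $L=N/A_n$ if $A=\infty$. In both cases $L/Q\to\infty$. Put $t_n=(L/Q)^2D_n(0)$. Along phases with $Qx\to y_0$ modulo $1$, relation \eqref{block}, Lemma \ref{herman} and Theorem \ref{stone} show that $Z_{\lfloor st_n\rfloor}/L$ converges to the diffusion $X_s$ with
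\[
W'(y)=AH'(y_0+y)\quad\text{if }A<\infty,\qquad W'(y)=H'(y_0)\quad\text{if }A=\infty .
\]
Since $Qx$ is uniformly distributed, the annealed limit is the law of $X_s$ with $y_0$ uniform and independent of $B$.

Suppose that an annealed limit theorem holds. By Theorem \ref{C}(b) and convergence of types, each $X_s$ with $s>0$ is Gaussian. Since $|X_s-B_s|\le Cs$, a comparison of tails shows that its variance is exactly $s$. If $A=\infty$, however, the variance of $X_1$ is $1+\frac14\int_\T(H')^2>1$. If $A<\infty$, then $X$ is a diffusion in a periodic potential. So $X_s/\sqrt s$ converges, as $s\to\infty$, to a normal law with variance
\[
\Big(\int_\T e^{AH}\int_\T e^{-AH}\Big)^{-1}<1 .
\]
Both cases are contradictory. \qed

\subsection{Proof of Corollary \ref{E}.}
Write $\lambda=r/(1+r^2)$ with $0<r<1$. Then
\[
\varphi(x)=\ln\frac{|1-re^{2\pi ix}|^2}{|1+re^{2\pi ix}|^2}=-4\sum_{k\ge1\ {\rm odd}}\frac{r^k}{k}\cos2\pi kx .
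\]
The assumption $\beta(\alpha)<\infty$ was used only to reduce $H_n$ to boundedly many modes. Here $H_n=0$ if $Q_n$ is even. If $Q_n$ is odd, the modes $|j|>1$ are negligible in $C^2$ compared with the modes $j=\pm1$. So the proof of Theorem \ref{D} applies to every irrational $\alpha$.

Finally, $a_k=2r^k/(k\|k\alpha\|)$ for odd $k\ge1$, and $a_k=0$ for even $k$. This tends to zero if $r<e^{-\beta_{\rm odd}}$, and it is unbounded if $r>e^{-\beta_{\rm odd}}$. These conditions are equivalent to $\lambda<\lambda_c$ and $\lambda>\lambda_c$. \qed

\begin{thebibliography}{99}
\bibitem{At} G. Atkinson, \emph{Recurrence of co-cycles and random walks}, J. London Math. Soc. 13 (1976).
\bibitem{BG} E. Bolthausen, I. Goldsheid, \emph{Lingering random walks in random environment on a strip}, Comm. Math. Phys. 278 (2008).
\bibitem{Cz} K. Czudek, \emph{Simple random walks on higher dimensional tori are mixing and not uniquely ergodic}, arXiv:2412.10790.
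\bibitem{CD} K. Czudek, D. Dolgopyat, \emph{The central limit theorem and rate of mixing for simple random walks on the circle}, arXiv:2404.11700.
\bibitem{DFS} D. Dolgopyat, B. Fayad, M. Saprykina, \emph{Erratic behavior for 1-dimensional random walks in a Liouville quasi-periodic environment}, arXiv:1901.10709.
\bibitem{DG} D. Dolgopyat, I. Goldsheid, \emph{Constructive approach to limit theorems for recurrent diffusive random walks on a strip}, arXiv:2008.11072.
\bibitem{G} A. O. Golosov, \emph{Localization of random walks in one-dimensional random environments}, Comm. Math. Phys. 92 (1984).
\bibitem{H} M. R. Herman, \emph{Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations}, Publ. Math. IH\'ES 49 (1979).
\bibitem{KM} S. Karlin, J. McGregor, \emph{Coincidence properties of birth and death processes}, Pacific J. Math. 9 (1959).
\bibitem{K} Y. Kasahara, \emph{Spectral theory of generalized second order differential operators and its applications to Markov processes}, Japan. J. Math. 1 (1975).
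\bibitem{PZ} J. Peterson, O. Zeitouni, \emph{Quenched limits for transient, zero speed one-dimensional random walk in random environment}, Ann. Probab. 37 (2009).
\bibitem{S1} Ya. G. Sinai, \emph{The limiting behavior of a one-dimensional random walk in a random medium}, Theory Probab. Appl. 27 (1982).
\bibitem{S2} Ya. G. Sinai, \emph{Simple random walks on tori}, J. Statist. Phys. 94 (1999).
\bibitem{St} C. Stone, \emph{Limit theorems for random walks, birth and death processes, and diffusion processes}, Illinois J. Math. 7 (1963).
\end{thebibliography}

\end{document}
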